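\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Universal optimality of subcubes and a higher-order edge isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all sequences $(a_i)$ for which subcubes always minimize $\sum_{x,y\in\mathcal F}a_{d_H(x,y)}$ among subsets $\mathcal F$ of $\{0,1\}^n$ of the same size, answering a question of Fang and Huang. They are the sequences for which $(-1)^i(a_i-c)$, $i\ge1$, is completely monotone for some constant $c$. For all of them, the initial segment of the lexicographic order is optimal at every size. The main step extends the edge isoperimetric theorem of Harper and Lindsey from edges to faces of every dimension. It also shows that lexicographic functions minimize all integer moments of the Fourier degree among Boolean functions of a given mean. The two main theorems hold over every finite alphabet.
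\end{abstract}

\section{Introduction}
Let $Q=\{0,1,\dots,q-1\}$ with $q\ge2$, and let $d_H$ be the Hamming distance on $Q^n$. The case $q=2$ is the hypercube. A real sequence $a=(a_i)_{i\ge0}$ assigns to every $\mathcal F\subset Q^n$ the energy
$$W_a(\mathcal F)=\sum_{x,y\in\mathcal F}a_{d_H(x,y)}.$$
Several classical extremal problems ask for the minimum of $W_a$ over sets of a given size. The first candidate is usually a subcube, that is, a set obtained by fixing some of the coordinates.

Sometimes this candidate is correct in all dimensions. For $0\le M\le q^n$, let
$$\mathcal L_M=\Big\{x\in Q^n:\ \sum_{i=1}^n x_iq^{i-1}<M\Big\}$$
be the initial segment of the lexicographic order, which is a subcube when $M$ is a power of $q$. The edge isoperimetric theorem of Harper \cite{H64}, Lindsey \cite{L64}, Bernstein \cite{B67} and Hart \cite{H76} says that $\mathcal L_M$ minimizes $W_a$ when $a_1=-1$ and all other terms vanish.

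The choice $a_i=i$, which for $q=2$ is the average distance problem of Ahlswede and Katona \cite{AK77}, behaves differently. Subcubes are optimal in codimension one \cite{AS92} and two \cite{FWY01}, and Fang and Huang \cite{FH26} recently proved that they are optimal in codimension three. They are not always optimal in codimension five, by an example recalled in \cite{FH26}, and Yu \cite{Y25} showed that Hamming balls are asymptotically optimal at all sufficiently small densities. Other choices of $a$ give the problems of maximal noise stability and of edge isoperimetry in powers of the hypercube \cite{RR22}.

This contrast led Fang and Huang \cite[Question 3.3]{FH26} to ask for a description of all sequences $a$ such that subcubes of every dimension minimize $W_a$ in every hypercube. In this note we give the complete answer. The property in their question lies between conditions (i) and (ii) below.

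\begin{theorem}\label{thm_main}
Fix $q\ge2$. For a real sequence $a=(a_i)_{i\ge0}$, the following are equivalent.
\begin{enumerate}
\item[(i)] There are infinitely many $d$ such that, for every $n\ge d$, the $d$-dimensional subcubes minimize $W_a$ among the subsets of $Q^n$ of size $q^d$.
\item[(ii)] For every $n$ and every $0\le M\le q^n$, the set $\mathcal L_M$ minimizes $W_a$ among the subsets of $Q^n$ of size $M$.
\item[(iii)] There are a constant $c$ and a finite non-negative measure $\mu$ on $[0,\frac1{q-1}]$ such that
$$a_i=c-\int(-\rho)^{i-1}\,d\mu(\rho)\qquad\text{for all } i\ge1.$$
\end{enumerate}
\end{theorem}

Here $0^0=1$, so a point mass at $\rho=0$ gives the edge isoperimetric theorem. That theorem is thus the endpoint of a one-parameter family of exact inequalities, with $a_i=(-\rho)^i$, and this family generates all the others. For $q=2$, condition (iii) says that $(-1)^i(a_i-c)$, $i\ge1$, is completely monotone.

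Note that (iii) gives $a_2\ge c\ge a_3$, with strict inequalities unless $\mu$ is concentrated at $0$. So for every non-decreasing sequence, apart from those with $a_2=a_3=\cdots$, each subcube of sufficiently large dimension fails to be optimal in some $Q^n$.

The implication from (iii) to (ii) rests on a new isoperimetric inequality. For $T\subset[n]$, a \emph{$T$-box} is a product $B=B_1\times\dots\times B_n\subset Q^n$ with $|B_i|=2$ for $i\in T$ and $|B_i|=1$ for $i\notin T$. For $f:Q^n\to\mathbb R$, put
$$f(B)=\sum_{x\in B}(-1)^{|\{i\in T:\,x_i=\max B_i\}|}f(x),\qquad \partial_T(f)=\sum_{T\text{-boxes }B}|f(B)|.$$
For example, $\partial_{\{i\}}(1_{\mathcal F})$ is the number of edges in direction $i$ that leave $\mathcal F$. A family $\mathcal T$ of $j$-subsets of $[n]$ is \emph{shifted} if it is closed under replacing an element $t>1$ of a set $T$ by $t-1$, whenever $t-1\notin T$. The family of all $j$-subsets is the main example.

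\begin{theorem}\label{thm_iso}
Let $j\ge1$ and let $\mathcal T$ be a shifted family of $j$-subsets of $[n]$. If $f:Q^n\to\mathbb Z$ has sum $M$, where $0\le M\le q^n$, then
$$\sum_{T\in\mathcal T}\partial_T(f)\ \ge\ \sum_{T\in\mathcal T}\partial_T(1_{\mathcal L_M}).$$
\end{theorem}

For $q=2$ the boxes are the faces of the hypercube, and the theorem gives the following bound for every $\mathcal F$ and every $j\ge1$:
\begin{equation}\label{eq_faces}
\sum_{j\text{-dimensional faces }B}\Big|\sum_{x\in\mathcal F\cap B}(-1)^{x_1+\dots+x_n}\Big|\ \ge\ \sum_{i=1}^n\binom{n-i}{j-1}\dist\big(|\mathcal F|,2^i\mathbb Z\big).
\end{equation}
Lexicographic segments attain equality for all $j$ at once. The case $j=1$ is Harper's theorem. For $|\mathcal F|=2^{n-k}$ the right hand side equals $\binom kj|\mathcal F|$.

There is also a consequence for the Fourier spectrum. We write $\widehat f(S)=2^{-n}\sum_xf(x)(-1)^{\sum_{i\in S}x_i}$, and $\|x\|$ for the distance from $x$ to the nearest integer.

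\begin{corollary}\label{cor_fourier}
Let $f:\{0,1\}^n\to\{0,1\}$ have mean $\alpha$. For every $j\ge1$,
$$\sum_{S\subset[n]}\binom{|S|}{j}\widehat f(S)^2\ \ge\ 2^{-j}\sum_{k=0}^{n-1}\binom k{j-1}\frac{\|2^k\alpha\|}{2^k},$$
with equality for the indicator of $\mathcal L_{2^n\alpha}$. Consequently, among Boolean functions of mean $\alpha$, this indicator minimizes $\sum_S|S|^p\widehat f(S)^2$ for every integer $p\ge1$, and $\sum_Sr^{|S|}\widehat f(S)^2$ for every real $r\ge1$.
\end{corollary}

For $\alpha=2^{-k}$ the last statement reads $\sum_Sr^{|S|}\widehat f(S)^2\ge\alpha(\frac{1+r}2)^k$. Hypercontractivity \cite{B70} gives the bound $\alpha^{2/(1+r)}$, which is weaker by a factor exponential in $k$ for each $r>1$.

Theorem \ref{thm_main} is a universal optimality result in the sense of Cohn and Kumar \cite{CK07}. Cohn and Zhao \cite{CZ14} studied this notion in $Q^n$ for completely monotone sequences, where universally optimal codes are known only for special parameters. Our proof of Theorem \ref{thm_iso} starts from the usual induction on the dimension. For $q=2$, inequality \eqref{eq_H} below is a periodic form of the Boros--P\'ales inequality for the Takagi function \cite{B08}, which Lev \cite{L15} used to reprove Harper's theorem; Allaart \cite{A11} gives a related inequality for weighted digit sums. The new ingredients are to apply it at all scales simultaneously, to differences of sets, and to prove a suitable version for every $q$. The converse direction is modelled on Schoenberg's description of positive definite functions in infinite dimension \cite{S42}. The only result we quote in the proofs is Hausdorff's moment theorem.

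\section{The proofs}
Throughout this section, the indices $u,v$ range over $Q$. Our first lemma expresses the energy of the sequence $(-\rho)^i$ in terms of boxes.

\begin{lemma}\label{lem_reduction}
For every $f:Q^n\to\mathbb R$ and $\rho\in\mathbb R$,
$$\sum_{x,y}f(x)f(y)(-\rho)^{d_H(x,y)}=\sum_{T\subset[n]}\rho^{|T|}\big(1-(q-1)\rho\big)^{n-|T|}\sum_{T\text{-boxes }B}f(B)^2.$$
\end{lemma}
\begin{proof}
The matrix of the quadratic form on the left is the $n$-th tensor power of the $q\times q$ matrix with diagonal entries $1$ and off-diagonal entries $-\rho$. The latter matrix equals
$$\big(1-(q-1)\rho\big)\sum_ve_ve_v^{\top}+\rho\sum_{u<v}(e_u-e_v)(e_u-e_v)^{\top}.$$
Expand the tensor power, and let $T$ be the set of coordinates in which the second sum is chosen.
\end{proof}

Let $P$ be the $1$-periodic function with $P(x)=x(1-x)$ on $[0,1]$. It is even. The next three lemmas give the inequalities for $P$ that drive the induction.

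\begin{lemma}\label{lem_jensen}
If a random variable $X$ takes finitely many values, then
$$P(\mathbb E[X])\le\mathbb E[P(X)]+\Var X,$$
with equality if all its values lie in $[k,k+1]$ for some integer $k$. Moreover, $P(x+y)\le P(x)+P(y)$ for all real $x,y$.
\end{lemma}
\begin{proof}
The function $x^2+P(x)$ is the piecewise linear interpolation of $x^2$ at the integers. It is convex, and affine on each $[k,k+1]$, so the first claim is Jensen's inequality. In particular,
\begin{equation}\label{eq_var}
\Var X=P(\mathbb E[X])\qquad\text{if $X$ takes values in two consecutive integers.}
\end{equation}
Take independent variables $X,Y$ of this kind with means $x,y$. Their sum is an integer, so $P(x+y)\le\Var(X+Y)=P(x)+P(y)$.
\end{proof}

\begin{lemma}\label{lem_integer}
For all integers $Y_0,\dots,Y_{q-1}$,
$$(q-1)\,P\Big(\frac1q\sum_vY_v\Big)\le\sum_{u<v}P\Big(\frac{Y_u-Y_v}q\Big).$$
\end{lemma}
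\begin{proof}
Put $\theta(m)=q^2P(m/q)$, so that $\theta(m)=|m|(q-|m|)$ for $|m|\le q$. Let $E=\sum_{u<v}\theta(Y_u-Y_v)$. We must show that $E\ge(q-1)\theta(\sum_vY_v)$. Since $\theta\le q^2/4$, we may assume $E<(q-1)q^2/4$. By averaging, some $u$ then satisfies
$$\sum_v\theta(Y_v-Y_u)\le\frac{2E}q<\frac{q(q-1)}2.$$
Choose integers $z_v\equiv Y_v-Y_u\pmod q$ with $|z_v|\le q/2$. Replacing $Y_v$ by $z_v$ changes neither side of the desired inequality. As $\theta(z_v)\ge q|z_v|/2$, we have $\sum_v|z_v|<q-1$.

Let $s$ be the sum of the positive $z_v$, and $-t$ the sum of the negative ones. Changing all signs if necessary, we have $t\le s\le q-1$. All differences of the $z_v$ have absolute value at most $q$, so
$$E=q\sum_{u<v}|z_u-z_v|-q\sum_vz_v^2+(s-t)^2.$$
For integers we have $|z_u-z_v|\ge|z_u|+|z_v|-2\max\{z_uz_v,0\}$. Also
$$\sum_vz_v^2+2\sum_{u<v}\max\{z_uz_v,0\}=s^2+t^2.$$
Hence $E\ge q(q-1)(s+t)-q(s^2+t^2)+(s-t)^2$. Subtracting $(q-1)\theta(s-t)=(q-1)(s-t)(q-s+t)$ gives
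$$E-(q-1)\theta(s-t)\ge2qt(q-1-s)\ge0,$$
as required.
\end{proof}

Random rounding now extends this inequality to real arguments.

\begin{lemma}\label{lem_real}
For all real numbers $y_0,\dots,y_{q-1}$,
$$P\Big(\sum_vy_v\Big)\le\frac1q\sum_vP(qy_v)+\frac1{q-1}\sum_{u<v}\Big(P(y_u-y_v)-\frac1qP(qy_u-qy_v)\Big).$$
\end{lemma}
\begin{proof}
Let $U$ be uniform on $[0,1)$ and put $Y_v=\lfloor qy_v+U\rfloor$, using the same $U$ for all $v$. Then $\mathbb E[Y_v]=qy_v$. Each of $Y_v$ and $Y_u-Y_v$ is an integer at distance less than $1$ from its mean, so it takes values in two consecutive integers. Write $V_{uv}=P(qy_u-qy_v)$. By \eqref{eq_var}, we have $\Var Y_v=P(qy_v)$ and $\Var(Y_u-Y_v)=V_{uv}$. Therefore
$$\Var\Big(\sum_vY_v\Big)=q\sum_v\Var Y_v-\sum_{u<v}\Var(Y_u-Y_v)=q\sum_vP(qy_v)-\sum_{u<v}V_{uv}.$$
Two consecutive multiples of $1/q$ lie in a common interval $[k,k+1]$ with $k\in\mathbb Z$. So the equality case of Lemma \ref{lem_jensen} gives
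$$\mathbb E\Big[P\Big(\frac{Y_u-Y_v}q\Big)\Big]=P(y_u-y_v)-\frac{V_{uv}}{q^2}.$$
Applying Lemma \ref{lem_jensen} to $\frac1q\sum_vY_v$, and then Lemma \ref{lem_integer}, we obtain
$$P\Big(\sum_vy_v\Big)\le\frac1{q-1}\sum_{u<v}\Big(P(y_u-y_v)-\frac{V_{uv}}{q^2}\Big)+\frac1q\sum_vP(qy_v)-\frac1{q^2}\sum_{u<v}V_{uv}.$$
The total coefficient of $V_{uv}$ is $-\frac1{q(q-1)}$, which proves the lemma.
\end{proof}

For integers $m$, define
$$p_i(m)=q^iP(m/q^i)\quad(i\ge0),\qquad \omega_i(m)=qp_i(m)-p_{i-1}(m)\quad(i\ge1),$$
and let $\Omega_k=\omega_1+\dots+\omega_k$, with $\Omega_0=0$. Since $p_0=0$, we have
\begin{equation}\label{eq_Omega}
\Omega_k=qp_k+(q-1)\sum_{0\le i<k}p_i.
\end{equation}
For $q=2$, checking the range $0\le m\le2^{i-1}$ shows that $\omega_i(m)=\dist(m,2^i\mathbb Z)$. These functions describe the boundary of a lexicographic segment.

\begin{lemma}\label{lem_lex}
Let $f=1_{\mathcal L_M}$, and let $T\subset[n]$ be non-empty with smallest element $i$. Then $f(B)\in\{-1,0,1\}$ for every $T$-box $B$, and
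$$\partial_T(f)=(q-1)^{|T|-1}\omega_i(M).$$
Moreover, $\omega_i(m)\le(q-1)|m|$ for every integer $m$.
\end{lemma}
\begin{proof}
First consider $\mathcal L_r\subset Q^i$ with $0\le r<q^i$. Write $y=r/q^{i-1}=s+\eta$, where $s$ is an integer and $0\le\eta<1$. A fraction $\eta$ of the $q^{i-1}$ lines in direction $i$ contain $s+1$ points of $\mathcal L_r$, and the others contain $s$ points. The number of edges in direction $i$ that leave $\mathcal L_r$ is thus
$$q^{i-1}\big(\eta(s+1)(q-s-1)+(1-\eta)s(q-s)\big)=q^{i-1}\big(y(q-y)-\eta(1-\eta)\big)=\omega_i(r).$$
This count is at most $(q-1)r$. As $\omega_i$ is even and $q^i$-periodic, the last claim follows.

Now let $r$ be the residue of $M$ modulo $q^i$, and split a point as $(x',x'')\in Q^i\times Q^{n-i}$. If $r=0$, then $f$ does not depend on $x'$, and $\partial_T(f)=0=\omega_i(M)$. Otherwise $f(\cdot,x'')$ is constant for all $x''$ except one point $x^*$, where it equals $1_{\mathcal L_r}$. A $T$-box has the form $B'\times B''$, where $B'$ is an edge of $Q^i$ in direction $i$. Its alternating sum is $\pm1$ if $B'$ leaves $\mathcal L_r$ and $x^*\in B''$, and is $0$ otherwise. There are $\omega_i(M)$ choices for $B'$ and $(q-1)^{|T|-1}$ choices for $B''$.
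\end{proof}

\begin{lemma}\label{lem_key}
Let $M_0,\dots,M_{q-1}$ be integers with sum $M$. For every $k\ge1$,
\begin{align}
\Omega_k(M)&\le\sum_v\Omega_k(M_v),\label{eq_S}\\
\Omega_k(M)&\le\sum_v\Omega_{k-1}(M_v)+\frac1{q-1}\sum_{u<v}\omega_k(M_u-M_v).\label{eq_H}
\end{align}
\end{lemma}
\begin{proof}
Inequality \eqref{eq_S} follows from \eqref{eq_Omega} and the subadditivity of $P$. For $1\le i\le k$, Lemma \ref{lem_real} with $y_v=M_v/q^i$ gives
$$p_i(M)\le\sum_vp_{i-1}(M_v)+\frac1{q-1}\sum_{u<v}(p_i-p_{i-1})(M_u-M_v).$$
Add these inequalities, with weight $q$ for $i=k$ and weight $q-1$ for $i<k$. By \eqref{eq_Omega}, the left hand sides add up to $\Omega_k(M)$, and the first terms on the right add up to $\sum_v\Omega_{k-1}(M_v)$. The differences telescope to $q(p_k-p_{k-1})+(q-1)p_{k-1}=\omega_k$. This is \eqref{eq_H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_iso}]
Let $N_i$ be the number of sets in $\mathcal T$ with smallest element $i$, so that $N_{n+1}=0$. By Lemma \ref{lem_lex}, it suffices to prove that
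\begin{equation}\label{eq_goal}
\sum_{T\in\mathcal T}\partial_T(f)\ge(q-1)^{j-1}\sum_{i=1}^nN_i\,\omega_i(M).
\end{equation}
We prove this by induction on $n$, for all $j\ge1$, all shifted families $\mathcal T$, and all $f:Q^n\to\mathbb Z$, with no restriction on the sum $M$ of $f$. For $n=0$ both sides vanish.

Let $n\ge1$, and let $f_v=f(\cdot,v)$ have sum $M_v$. The families
$$\mathcal T_0=\{T\in\mathcal T:n\notin T\},\qquad\mathcal T_1=\{T\setminus\{n\}:n\in T\in\mathcal T\}$$
are shifted on $[n-1]$. Sorting the boxes by their last factor, we get
$$\sum_{T\in\mathcal T}\partial_T(f)=\sum_v\sum_{T\in\mathcal T_0}\partial_T(f_v)+\sum_{u<v}\sum_{T\in\mathcal T_1}\partial_T(f_u-f_v).$$
Let $\lambda_i$ count the sets in $\mathcal T$ that have smallest element $i$ and contain $n$. We claim that
\begin{equation}\label{eq_induction}
\frac{\sum_{T\in\mathcal T}\partial_T(f)}{(q-1)^{j-1}}\ge\sum_v\sum_{i=1}^n(N_i-\lambda_i)\omega_i(M_v)+\frac1{q-1}\sum_{u<v}\sum_{i=1}^n\lambda_i\omega_i(M_u-M_v).
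\end{equation}
For $j\ge2$ this is the induction hypothesis, applied to each $f_v$ and each $f_u-f_v$. For $j=1$ the first sum is handled in the same way. In that case either $\mathcal T_1$ is empty and all $\lambda_i$ vanish, or $\mathcal T_1=\{\emptyset\}$ and the only non-zero $\lambda_i$ is $\lambda_n=1$. In the latter situation Lemma \ref{lem_lex} gives
$$\partial_\emptyset(f_u-f_v)=\sum_x|f_u(x)-f_v(x)|\ge|M_u-M_v|\ge\frac{\omega_n(M_u-M_v)}{q-1}.$$

Next, suppose $T\in\mathcal T$ has smallest element $k+1\ge2$. Lowering its elements by one, starting from the smallest, produces a member of $\mathcal T_0$ with smallest element $k$. This map is injective, so
$$\sigma_k:=N_k-\lambda_k-N_{k+1}\ge0\qquad(1\le k\le n).$$
By summation by parts, $\sum_iN_i\omega_i(M)=\sum_k(\lambda_k+\sigma_k)\Omega_k(M)$. Applying \eqref{eq_H} with weight $\lambda_k$ and \eqref{eq_S} with weight $\sigma_k$, we bound this sum by
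$$\sum_v\sum_k\big(\lambda_k\Omega_{k-1}(M_v)+\sigma_k\Omega_k(M_v)\big)+\frac1{q-1}\sum_{u<v}\sum_k\lambda_k\omega_k(M_u-M_v).$$
In the first sum, $\omega_i(M_v)$ has coefficient $\sum_{k>i}\lambda_k+\sum_{k\ge i}\sigma_k=N_i-\lambda_i$. So this bound is exactly the right hand side of \eqref{eq_induction}, and \eqref{eq_goal} follows.
\end{proof}

Exactly $\binom{n-i}{j-1}$ of the $j$-subsets of $[n]$ have smallest element $i$, so \eqref{eq_faces} is a special case of \eqref{eq_goal}. Also, $f(B)^2\ge|f(B)|$ for an integer-valued $f$, with equality for lexicographic segments by Lemma \ref{lem_lex}. Hence for every $j\ge1$ and every $\mathcal F\subset Q^n$ of size $M$,
\begin{equation}\label{eq_squares}
\sum_{|T|=j}\ \sum_{T\text{-boxes }B}1_{\mathcal F}(B)^2\ \ge\ \sum_{|T|=j}\ \sum_{T\text{-boxes }B}1_{\mathcal L_M}(B)^2=\sum_{|T|=j}\partial_T(1_{\mathcal L_M}).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor_fourier}]
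Let $B$ be the $T$-box whose coordinates outside $T$ are fixed to $y$. Then
$$f(B)=2^{|T|}\sum_{S\supset T}\widehat f(S)(-1)^{\sum_{i\in S\setminus T}y_i}.$$
By Parseval's identity in $y$, the sum of $f(B)^2$ over all $T$-boxes is $2^{n+|T|}\sum_{S\supset T}\widehat f(S)^2$. So the left hand side of \eqref{eq_squares} equals $2^{n+j}\sum_S\binom{|S|}j\widehat f(S)^2$. Its right hand side is $\sum_i\binom{n-i}{j-1}2^i\|2^{n-i}\alpha\|$, and the substitution $k=n-i$ gives the first claim. Finally, $s^p$ and $r^s$ are non-negative combinations of the functions $\binom sj$ with $j\ge0$, and the term $j=0$ contributes $\sum_S\widehat f(S)^2=\alpha$ for every $f$.
\end{proof}

We turn to the converse. Given $a$, let $\Lambda$ be the linear functional on $\mathbb R[z]$ with $\Lambda(z^i)=a_i$, and put $h=1+(q-1)z$. A $d$-dimensional subcube has energy $q^d\Lambda(h^d)$. For a probability distribution $w$ on $Q^k$, define
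$$G_w(z)=\sum_{x,y\in Q^k}w(x)w(y)z^{d_H(x,y)}.$$
Subtracting a constant from all the $a_i$ affects none of the conditions of Theorem \ref{thm_main}. The next lemma compares the subcube with two families of test sets.

\begin{lemma}\label{lem_test}
Suppose that $a$ satisfies (i). After subtracting a suitable constant from all the $a_i$, we have
\begin{equation}\label{eq_signs}
\Lambda(z^2G_w)\ge0\qquad\text{and}\qquad\Lambda(zh^k)\le0
\end{equation}
for every $k\ge0$ and every probability distribution $w$ on $Q^k$.
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the infinite set of dimensions $d\ge1$ given by (i). Write $b_k=\Lambda(zh^k)$. As $h^{k+1}-h^k=(q-1)zh^k$, we have
\begin{equation}\label{eq_sum_b}
\Lambda(h^d)=a_0+(q-1)\sum_{k<d}b_k.
\end{equation}

Let $d\in\mathcal D$ and $t\ge1$. The set $Q^{d-1}\times\{(v,\dots,v)\in Q^t:v\in Q\}$ has size $q^d$ and energy $q^d\Lambda\big((1+(q-1)z^t)h^{d-1}\big)$. For $t=1$ it is a subcube, so (i) gives $\Lambda(z^th^{d-1})\ge b_{d-1}$. For $k\ge d-1$, the polynomial $z(h/q)^{k-d+1}$ is a convex combination of the powers $z^t$ with $t\ge1$. It follows that
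\begin{equation}\label{eq_b}
q^{-k}b_k\ge q^{-(d-1)}b_{d-1}\qquad(d\in\mathcal D,\ k\ge d-1).
\end{equation}
In particular $q^{-k}b_k$ is bounded below, and by \eqref{eq_sum_b} so is $q^{-d}\Lambda(h^d)$.

Now fix $k$ and $w$. For $d\in\mathcal D$ and $M=q^d$, choose points $x^1,\dots,x^M\in Q^k$, not necessarily distinct, whose empirical distribution $w_d$ tends to $w$ as $d\to\infty$. Append to $x^s$ the $s$-th unit vector of $Q^M$. This gives $M$ distinct points of $Q^{k+M}$, and the distance between any two of them has increased by $2$. Their energy is $M(a_0-a_2)+M^2\Lambda(z^2G_{w_d})$, which by (i) is at least $M\Lambda(h^d)$. Dividing by $M^2$ and letting $d\to\infty$, we find
$$\Lambda(z^2G_w)\ge c:=\limsup_{d\in\mathcal D}q^{-d}\Lambda(h^d).$$
Thus $c$ is finite. Subtracting $c$ from all the $a_i$, we may assume $c=0$, and the first inequality in \eqref{eq_signs} holds. Relations \eqref{eq_sum_b} and \eqref{eq_b} remain valid for the new sequence.

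The uniform distribution on $Q^k$ has $G_w=(h/q)^k$. Hence $b_{k+1}-b_k=(q-1)\Lambda(z^2h^k)\ge0$, so $b_k$ is non-decreasing, with $b_0=a_1$. By \eqref{eq_sum_b},
$$(q-1)b_{d-1}\le\Lambda(h^d)-a_0-(q-1)(d-1)a_1.$$
Since $c=0$, this gives $\limsup_{d\in\mathcal D}q^{-(d-1)}b_{d-1}\le0$. By \eqref{eq_b}, the quantity $q^{-(d-1)}b_{d-1}$ is non-decreasing along $\mathcal D$, so $b_{d-1}\le0$ for all $d\in\mathcal D$. As $\mathcal D$ is infinite and $b_k$ is non-decreasing, $b_k\le0$ for all $k$.
\end{proof}

We use Hausdorff's theorem \cite{H21} in the following form: a linear functional on $\mathbb R[x]$ that is non-negative on $x^i(1-x)^j$ for all $i,j\ge0$ is given by integration against a finite non-negative measure on $[0,1]$.

\begin{lemma}\label{lem_moment}
If $a$ satisfies \eqref{eq_signs} for all $k$ and $w$, then it satisfies (iii) with $c=0$.
\end{lemma}
\begin{proof}
Let $\gamma_k=\Lambda(z^2h^k)$, which is non-negative by \eqref{eq_signs} for the uniform distribution. Since $(q-1)\sum_{k<N}\gamma_k=\Lambda(zh^N)-a_1\le-a_1$ for all $N$, we have
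\begin{equation}\label{eq_gamma}
(q-1)\sum_{k\ge0}\gamma_k\le-a_1.
\end{equation}
In particular $\gamma_k\to0$.

For $1\le j\le k$, let $g(x)=\cos\big(2\pi(x_1+\dots+x_j)/q\big)$ on $Q^k$. The matrix $(z^{d_H(x,y)})$ is the $k$-th tensor power of a matrix with eigenvalue $h$ on constant vectors and eigenvalue $1-z$ on vectors of sum zero. So it has eigenvalue $h^k$ on the constants, and eigenvalue $h^{k-j}(1-z)^j$ on $g$, which is the real part of a character. The function $w=q^{-k}(1+g)$ is a probability distribution, and
$$G_w=q^{-k}\big(h^k+\kappa h^{k-j}(1-z)^j\big),$$
where $\kappa$ is the mean of $g^2$. We have $\kappa=1$ for $q=2$ and $\kappa=\frac12$ otherwise. Now \eqref{eq_signs} gives
\begin{equation}\label{eq_almost}
\Lambda\big(z^2h^{k-j}(1-z)^j\big)\ge-2\gamma_k\qquad(0\le j\le k),
\end{equation}
the case $j=0$ being trivial.

Observe that $1=\frac1qh+\frac{q-1}q(1-z)$. Multiplying by a power of this identity, we see that for every $k\ge i+j$ the polynomial $h^i(1-z)^j$ is a convex combination of the polynomials $h^{k-l}(1-z)^l$, $0\le l\le k$. Using \eqref{eq_almost} and letting $k\to\infty$, we conclude that
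$$\Lambda\big(z^2h^i(1-z)^j\big)\ge0\qquad\text{for all } i,j\ge0.$$
Apply Hausdorff's theorem in the variable $x=h/q$, for which $1-x=\frac{q-1}q(1-z)$. It gives a finite non-negative measure $\nu$ on $[-\frac1{q-1},1]$ with $a_{i+2}=\int z^i\,d\nu(z)$ for all $i\ge0$.

On this interval $h\ge0$, and $(q-1)\sum_kh^k$ equals $1/|z|$ for $z<0$ and is infinite for $z\ge0$. By \eqref{eq_gamma} and monotone convergence, $\nu$ is carried by $[-\frac1{q-1},0)$ and $\int|z|^{-1}d\nu\le-a_1$. Let $\mu$ be the image of the measure $|z|^{-1}d\nu(z)$ under $\rho=-z$, together with an atom at $0$ that brings its total mass to $-a_1$. Then $a_i=-\int(-\rho)^{i-1}d\mu(\rho)$ for all $i\ge1$.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Clearly (ii) implies (i), and (i) implies (iii) by Lemmas \ref{lem_test} and \ref{lem_moment}. Assume (iii), and let $\mathcal F\subset Q^n$ have size $M$. Define the polynomial
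$$R_{\mathcal F}(\rho)=-\sum_{\substack{x,y\in\mathcal F\\x\ne y}}(-\rho)^{d_H(x,y)-1}=\frac1\rho\Big(\sum_{x,y\in\mathcal F}(-\rho)^{d_H(x,y)}-M\Big).$$
For $0<\rho\le\frac1{q-1}$, all the coefficients in Lemma \ref{lem_reduction} are non-negative, and the term $T=\emptyset$ depends only on $M$. So \eqref{eq_squares} gives $R_{\mathcal F}(\rho)\ge R_{\mathcal L_M}(\rho)$. By continuity this also holds at $\rho=0$. Since
$$W_a(\mathcal F)=a_0M+cM(M-1)+\int R_{\mathcal F}(\rho)\,d\mu(\rho),$$
we obtain $W_a(\mathcal F)\ge W_a(\mathcal L_M)$, which is (ii).
\end{proof}

\section{Concluding Remarks}
The proof also gives information on equality. Keeping the terms with $|T|=1$ in Lemma \ref{lem_reduction}, we see that $R_{\mathcal F}(\rho)-R_{\mathcal L_M}(\rho)$ is at least $(1-(q-1)\rho)^{n-1}$ times the difference between the sizes of the two edge boundaries. So unless $\mu$ is concentrated at $\frac1{q-1}$, every minimizer of $W_a$ has the smallest possible edge boundary. For $q=2$ such sets are known to be the isometric images of $\mathcal L_M$; see \cite{EKL18}.

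Shifted families allow the coordinates to have different weights. Let $\frac1{q-1}\ge\rho_1\ge\dots\ge\rho_n\ge0$. Lemma \ref{lem_reduction} holds for the kernel $\prod_{i:\,x_i\ne y_i}(-\rho_i)$, with coefficients $\prod_{i\in T}\rho_i\prod_{i\notin T}(1-(q-1)\rho_i)$. These do not decrease when an element of $T$ is lowered, so on $j$-sets they form a non-negative combination of indicators of shifted families. Hence $\mathcal L_M$ minimizes this energy as well.

The test sets in Lemma \ref{lem_test} have unbounded codimension. Theorem \ref{thm_main} therefore does not decide what happens in a fixed codimension, and in particular it does not settle Question 3.2 of \cite{FH26}, on concave sequences in codimension at most four.

We end with two questions. The first asks whether Corollary \ref{cor_fourier} extends beyond non-negative combinations of binomial coefficients. Monotonicity alone is not enough, because the indicator of $|S|\ge2$ gives the Ahlswede--Katona problem.

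\begin{question}
Let $\varphi$ be convex and non-decreasing. Does $1_{\mathcal L_M}$ minimize $\sum_S\varphi(|S|)\widehat f(S)^2$ among Boolean functions $f$ with sum $M$?
\end{question}

The second is suggested by the local-global principle of Ahlswede and Cai \cite{AC97}. In a Cartesian power of a graph, define boxes as products of edges and vertices.

\begin{question}
Suppose that a lexicographic order solves the edge isoperimetric problem in all Cartesian powers of a regular graph. Does Theorem \ref{thm_iso} hold in these powers?
\end{question}

\end{document}
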